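\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sD}{\mathsf{D}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Proj}{\mathsf{Proj}}

\numberwithin{equation}{section}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{Setup}[Lemma]{Setup}
\newtheorem{Construction}[Lemma]{Construction}
\newtheorem{Remark}[Lemma]{Remark}

\begin{document}

\title[One-sided regularity]{A noetherian domain which is regular on one side only}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over any field, a left and right noetherian domain is constructed whose finitely
generated right modules all have finite projective dimension, but which has a
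simple left module of infinite projective dimension. The domain is a union of PI
rings, and it is proved that no noetherian PI ring behaves in this way.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

A noetherian ring is called left regular if each finitely generated left module
has finite projective dimension, and right regular if the same is true of right
modules. Here and below, noetherian means noetherian on both sides. Regularity is
the condition under which the singularity category vanishes, and under which
$K$-theory is computed by finitely generated modules.

Auslander proved in 1955 that the left and right global dimensions of a
noetherian ring agree \cite[cor.\ 5]{Auslander}. However, a regular ring can have
infinite global dimension, and so his theorem leaves a basic question open: Is a
right regular noetherian ring also left regular? The work on regular rings by
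Iacob and Iyengar \cite{II}, Gillespie and Iacob \cite{GI}, and Christensen,
Estrada, and Thompson \cite{CET} keeps the two sides apart, and we know of no
earlier proof or counterexample.

This paper shows that the answer is no. Over any field there is a noetherian
domain $R$ which is right regular but not left regular (theorem \ref{thm:main}).
The failure is visible in a single maximal ideal, which is projective as a right
module and has infinite projective dimension as a left module.

The example also separates two conditions on complexes which are equivalent over
commutative noetherian rings by \cite{II}. Each acyclic complex of projective left
$R$-modules is contractible, but there is an acyclic complex of injective left
$R$-modules which is not (theorem \ref{thm:homotopy}).

The ring $R$ is not far from being commutative, in that it is the union of a chain
of subrings which satisfy polynomial identities. This cannot be improved to a
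single identity, because left and right regularity are equivalent for noetherian
PI rings (theorem \ref{thm:PI}).

The closest earlier result is Shaul's recent noetherian ring with finite
self-injective dimension on one side only \cite{Shaul}. That ring has the form
$A[x;\sigma]/(x^2)$. It is regular on neither side, since its quotient by $(x)$
has non-zero self-$\Tor$ in every degree.

Our ring is obtained by placing an infinite triangular tiled order inside a
division ring. Finite triangular orders of finite global dimension were described
by Tarsy \cite{Tarsy} and V.~A.\ Jategaonkar \cite{Jategaonkar}, and proposition
\ref{pro:right} is an infinite analogue of their finiteness criterion. Division
rings which are unions of PI division rings have been used before to build
noetherian examples, by Stafford and Warfield \cite{SW} and in \cite{Shaul}.

\section{Rings from distance functions}
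\label{sec:rings}

\begin{Setup}
\label{set:field}
Let $k_0$ be a field with algebraic closure $k_1$, and let $\ell$ be a prime
different from the characteristic. Let $G \subseteq k_1^{\times}$ be the group of
roots of unity of $\ell$-power order. An element $g \in G$ has \emph{level}
$|g| = n$ if its order is $\ell^n$. Each $n$ in $\N = \{0,1,2,\dots\}$ is the level
of a finite, non-zero number of elements, and
\begin{equation}
\label{equ:level}
  |z^{-1}| = |z|, \qquad |gz| = |z| \;\mbox{ if }\; |z| > |g|.
\end{equation}
\end{Setup}

\begin{Construction}
\label{con:D}
Let $y = y_0$ be an indeterminate and choose successive roots $y_n$ with
$y_{n+1}^{\ell} = y_n$. Choose $\zeta_n \in G$ of level $n$ with
$\zeta_{n+1}^{\ell} = \zeta_n$. Set
\[
  k = k_1(y), \qquad F = \bigcup_n k_1(y_n),
\]
and let $\sigma$ be the $k$-automorphism of $F$ with $\sigma(y_n) = \zeta_n y_n$.
For $g = \zeta_n^a$ with $0 \leq a < \ell^n$, put $t_g = y_n^a$. This does not
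depend on $n$, and
\[
  F = \bigoplus_{g \in G} k t_g, \qquad t_1 = 1, \qquad
  t_g t_h \in k^{\times} t_{gh}, \qquad \sigma(t_g) = g t_g.
\]

The skew polynomial ring $F[x;\sigma]$, in which $xa = \sigma(a)x$, is a noetherian
domain. Its quotient division ring contains $k$ in its centre and contains the
field $K = k(x)$. For $b \in K$ we have
\begin{equation}
\label{equ:commute}
  b(x)\, t_g = t_g\, b(gx).
\end{equation}
So the quotient division ring has the subring
\[
  D = \bigoplus_{g \in G} t_g K = \bigoplus_{g \in G} K t_g.
\]
The sums are direct, as one sees by clearing denominators.
\end{Construction}

\begin{Lemma}
\label{lem:D}
The ring $D$ is a division ring and is the union of a chain of PI subrings. It has
an anti-automorphism $\tau$ given by $\tau(b(x) t_g) = b(g x^{-1}) t_g$.
\end{Lemma}

\begin{proof}
The subring $D_n = \bigoplus_{|g| \leq n} t_g K$ is a domain of finite dimension
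over the central subfield $k(x^{\ell^n})$. So it is a PI division ring, and $D$ is
the union of the $D_n$.

The ring $F[x,x^{-1};\sigma]$ has an anti-automorphism which fixes $F$ and inverts
$x$. It extends to the quotient division ring, where it sends $b(x)t_g$ to
$t_g b(x^{-1}) = b(gx^{-1})t_g$.
\end{proof}

\begin{Construction}
\label{con:R}
Call $v : \N \times \N \rightarrow \N$ a \emph{distance function} if
\begin{gather*}
  v(n,n) = 0, \qquad v(l,n) \leq v(l,m) + v(m,n), \\
  v(m,n) + v(n,m) > 0 \;\mbox{ for }\; m \neq n.
\end{gather*}
Then $v^{\op}(m,n) = v(n,m)$ is also a distance function. Functions on $\N$ will be
viewed as functions on $G$ by means of the level, so $v(z,z')$ means $v(|z|,|z'|)$.

For $z \in G$, let $\nu_z(b)$ be the order of vanishing of $b \in K$ at $x = z$. Set
\[
  B = \{\, b \in K \mid \nu_z(b) \geq 0 \mbox{ for each } z \in G \,\}.
\]
This is a localization of $k[x]$. It is a principal ideal domain whose primes, up
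to units, are the $x - z$ with $z \in G$. For $g \in G$, set
\[
  I_g = \{\, b \in K \mid \nu_{gz}(b) \geq v(z,gz) \mbox{ for each } z \in G \,\}.
\]
By \eqref{equ:level}, only finitely many of the numbers $v(z,gz)$ are non-zero. So
$I_g$ is the non-zero ideal of $B$ generated by $\prod_z (x - gz)^{v(z,gz)}$, and
$I_1 = B$. Finally, set
\[
  R(v) = \bigoplus_{g \in G} I_g t_g \subseteq D.
\]
\end{Construction}

\begin{Lemma}
\label{lem:ring}
The set $R(v)$ is a $k$-subalgebra of $D$, and $\tau(R(v)) = R(v^{\op})$. In
particular, $R(v)^{\op} \cong R(v^{\op})$.
\end{Lemma}

\begin{proof}
Let $b \in I_g$ and $c \in I_h$. Up to a factor from $k^{\times}$, the product
$(bt_g)(ct_h)$ is $b(x)c(g^{-1}x)t_{gh}$. The order of its coefficient at $ghz$ is
\[
  \nu_{ghz}(b) + \nu_{hz}(c) \geq v(hz,ghz) + v(z,hz) \geq v(z,ghz),
\]
so the product is in $R(v)$.

Next, let $b \in K$ and $z \in G$, and put $w = (gz)^{-1}$. The order of
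$b(gx^{-1})$ at $gz$ is $\nu_{z^{-1}}(b) = \nu_{gw}(b)$, and \eqref{equ:level} gives
$v^{\op}(z,gz) = v(w,gw)$. Hence $bt_g$ is in $R(v)$ if and only if $\tau(bt_g)$ is in
$R(v^{\op})$.
\end{proof}

\section{Lattices}
\label{sec:lattices}

\begin{Setup}
\label{set:lattices}
In this section, $v$ is a distance function, $R = R(v)$, and modules are left
modules. The valuation ring of $\nu_1$ is denoted by $V$, and $p = x-1$ is its
uniformizer.
\end{Setup}

\begin{Construction}
\label{con:L}
Call $\lambda : \N \rightarrow \Z$ \emph{admissible} if
\[
  \lambda(n) \leq \lambda(m) + v(m,n) \;\mbox{ for all }\; m, n.
\]
The functions $v_m = v(m,-)$ are admissible. So are the functions $v_m + \delta_m$,
where $\delta_m$ is the characteristic function of $\{m\}$, because
$v(m,n) + v(n,m) \geq 1$ for $n \neq m$. Admissibility is preserved by adding a
constant, and by taking the minimum or the maximum of two functions.

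For an admissible $\lambda$, set
\[
  L(\lambda) = \bigoplus_{z \in G} t_z\, p^{\lambda(z)} V \subseteq D.
\]
Then $L(\mu) \subseteq L(\lambda)$ if and only if $\lambda \leq \mu$, and
\[
  L(\lambda) + L(\mu) = L(\min(\lambda,\mu)), \qquad
  L(\lambda) \cap L(\mu) = L(\max(\lambda,\mu)).
\]
\end{Construction}

\begin{Lemma}
\label{lem:flat}
Each $L(\lambda)$ is an $R$-submodule of $D$, and $L(\lambda + a) \cong L(\lambda)$
for $a \in \Z$. If $w \in G$ has level $m$, then $L(v_m) = R\,t_w V$, and this module
is flat.
\end{Lemma}

\begin{proof}
Equation \eqref{equ:commute} implies
\begin{equation}
\label{equ:move}
  b\, t_z V = t_z\, p^{\nu_z(b)} V \;\mbox{ for }\; b \in K^{\times}.
\end{equation}
The generator of $I_g$ has order exactly $v(w,gw)$ at $gw$, so
$I_g t_g t_w V = t_{gw}\, p^{v(w,gw)} V$. Summing over $g$ gives $R\,t_wV = L(v_m)$.
It follows that $R\, t_w p^{\lambda(m)} V = L(v_m + \lambda(m))$, which is contained
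in $L(\lambda)$ since $\lambda$ is admissible. So $L(\lambda)$ is a submodule. Right
multiplication by $p^a$ maps it isomorphically to $L(\lambda + a)$.

Finally, $t_w V = V_w t_w$, where $V_w$ is the localization of $B$ at $(x-w)$. Hence
$R\,t_wV$ is the directed union of the free modules $R s^{-1} t_w$, where $s \in B$
and $\nu_w(s) = 0$. So it is flat.
\end{proof}

Let $\mathcal{A}_m$ be the set of admissible functions $\lambda$ with
$v_m \leq \lambda \leq v_m + 1$.

\begin{Lemma}
\label{lem:sub}
If $w \in G$ has level $m$, then
\[
  R/R(x-w) \cong L(v_m)/L(v_m+1).
\]
The submodules of the right hand side are the modules $L(\lambda)/L(v_m+1)$ with
$\lambda \in \mathcal{A}_m$.
\end{Lemma}

\begin{proof}
The map $r \mapsto rt_w$ from $R$ to $L(v_m)/L(v_m+1)$ is surjective by lemma
\ref{lem:flat}, since $V = k + pV$. By \eqref{equ:move}, an element $\sum b_g t_g$ of
$R$ is in the kernel if and only if $\nu_{gw}(b_g) > v(w,gw)$ for each $g$, that is,
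if and only if $b_g \in I_g(x - gw)$ for each $g$. As
$t_g(x-w) = g^{-1}(x-gw)t_g$, the kernel is $R(x-w)$.

The quotient $L(v_m)/L(v_m+1)$ is a direct sum of one-dimensional $k$-vector spaces
indexed by $z \in G$, and $x$ acts on the $z$'th summand as the scalar $z$. These
eigenvalues are distinct, so a submodule is the sum of some of the summands. Its
preimage in $L(v_m)$ therefore has the form $\bigoplus_z t_z p^{\mu(z)} V$ for a
function $\mu$ on $G$. By lemma \ref{lem:flat}, stability under $R$ says
$\mu(z') \leq \mu(z) + v(z,z')$ for all $z$ and $z'$. Hence $\mu$ depends only on the
level, and it belongs to $\mathcal{A}_m$.
\end{proof}

\begin{Proposition}
\label{pro:criterion}
Suppose that each descending chain in each $\mathcal{A}_m$ stabilizes. Then $R$ is
left noetherian. If, moreover, $L(\lambda)$ has finite flat dimension for each
$\lambda$ in each $\mathcal{A}_m$, then $R$ is left regular.
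\end{Proposition}

\begin{proof}
Let $J$ be a left ideal which contains an element $r \neq 0$. As $r^{-1}$ is in $D$
and each $I_g$ is non-zero, there is a non-zero $b \in B$ with $br^{-1} \in R$. Then
$b = (br^{-1})r$ is in $J$. Factoring $b$ into primes of $B$ gives a finite
filtration of $R/Rb$ with factors of the form $R/R(x-w)$. By lemma \ref{lem:sub}
these factors are noetherian. So $R/J$ is noetherian for each $J \neq 0$, and hence
$R$ is left noetherian.

The same lemma shows that $R/J$, being a quotient of $R/Rb$, has a finite filtration
with factors $L(\lambda)/L(\mu)$, where $\lambda \leq \mu$ belong to some
$\mathcal{A}_m$. Under the second hypothesis, these factors have finite flat
dimension. So each cyclic module has finite flat dimension, and then so does each
finitely generated module. For finitely generated modules over a left noetherian
ring, flat and projective dimension coincide.
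\end{proof}

\begin{Construction}
\label{con:S}
Set $S_n = L(v_n)/L(v_n + \delta_n)$.

The only element of level zero is $1$, so $S_0$ is one-dimensional over $k$, spanned
by the class of $1$. An element $\sum b_g t_g$ of $R$ acts on it as the scalar
$b_1(1)$. Hence
\[
  \fm(v) = \Big\{\, \sum b_g t_g \in R \;\Big|\; b_1(1) = 0 \,\Big\}
\]
is a two-sided ideal with $R/\fm(v) \cong k$, and $S_0 \cong R/\fm(v)$. The formula
for $\tau$ shows $\tau(\fm(v)) = \fm(v^{\op})$.
\end{Construction}

\begin{Lemma}
\label{lem:filtration}
Let $\lambda \leq \mu$ be admissible functions which differ at only finitely many
points. Then $L(\lambda)/L(\mu)$ has a finite filtration whose factors are the
modules $S_n$, with $S_n$ occurring $\mu(n) - \lambda(n)$ times.
\end{Lemma}

\begin{proof}
Write $i \preceq j$ if $\mu(j) = \mu(i) + v(i,j)$. This is a partial order on $\N$ by
the axioms of a distance function and the admissibility of $\mu$. If
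$\lambda(i) < \mu(i)$ and $i \preceq j$, then
\[
  \lambda(j) \leq \lambda(i) + v(i,j) < \mu(j).
\]
So the finite set on which $\lambda < \mu$ is closed upwards. Unless it is empty, it
contains an element $n$ which is maximal in $(\N,\preceq)$. By maximality,
$\mu' = \mu - \delta_n$ is admissible, and $\lambda \leq \mu'$.

Put $\rho = v_n + \mu'(n)$. Then $\rho \geq \mu'$ with equality at $n$, whence
$\min(\mu,\rho) = \mu'$ and $\max(\mu,\rho) = \rho + \delta_n$. Consequently
\[
  L(\mu')/L(\mu) \cong L(\rho)/L(\rho + \delta_n) \cong S_n,
\]
and the lemma follows by induction on $\sum_n (\mu(n) - \lambda(n))$.
\end{proof}

\section{The example}
\label{sec:example}

\begin{Setup}
\label{set:example}
For $j \in \Z$, put
\[
  f(j) = \max\big(0, \lceil 2j/3 \rceil\big).
\]
This function is non-decreasing and subadditive, with $f(0) = 0$ and $f(1) = 1$. So
\[
  v(m,n) = f(n-m), \qquad u(m,n) = v^{\op}(m,n) = f(m-n)
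\]
are distance functions. In this section and the next, $R = R(v)$ and
$\fm = \fm(v)$. By lemma \ref{lem:ring}, right $R$-modules can be viewed as left
$R(u)$-modules.
\end{Setup}

\begin{Remark}
\label{rmk:cone}
Here is the reason for the choice of $f$. The pairs $(j,a)$ with $a \geq f(j)$ form
the monoid generated by $(-1,0)$, $(3,2)$, and $(1,1)$, whose monoid algebra is the
quadric cone $k[X,Y,Z]/(XY - Z^2)$. The periodic resolutions over this cone move one
level with each syzygy. For left modules they move upwards and never stop. For right
modules they move downwards, and there are no levels below zero. The proofs do not
depend on this picture.
\end{Remark}

\begin{Proposition}
\label{pro:right}
The ring $R$ is right noetherian and right regular, and $\fm$ is projective as a right
module.
\end{Proposition}

\begin{proof}
We apply section \ref{sec:lattices} to $u$, and all notation in this proof refers to
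$u$. Since $u(n,n+1) = 0$, each admissible function is non-increasing. Also,
$u_m(n) = 0$ for $n \geq m$. So on $\{n \geq m\}$, a function in $\mathcal{A}_m$ is
non-increasing with values in $\{0,1\}$.

A function $\lambda \in \mathcal{A}_m$ is determined by the set where it equals $u_m$,
and this set is either contained in $\{n < m\}$ or cofinite. Ascending chains of such
sets stabilize, so descending chains in $\mathcal{A}_m$ do too. By proposition
\ref{pro:criterion}, the ring $R(u)$ is left noetherian.

Next, the difference
\[
  u_{m+1}(n) - u_m(n) = f(m+1-n) - f(m-n)
\]
is non-negative, vanishes for $n > m$, and equals $1$ for $n = m$. By lemma
\ref{lem:filtration}, the module $L(u_m)/L(u_{m+1})$ has a finite filtration in which
one factor is $S_m$ and all other factors are modules $S_n$ with $n < m$. It has flat
dimension at most one by lemma \ref{lem:flat}. Induction on $m$ now shows that each
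$S_m$ has finite flat dimension. For $m = 0$ there are no other factors, so $S_0$ has
flat dimension at most one. Hence $\fm(u)$ is flat, and being finitely presented, it is
projective.

Finally, let $\lambda \in \mathcal{A}_m$. It is eventually equal to a constant $c$, and
$c \leq \lambda$. As $u_0 = 0$, the module $L(c) \cong L(u_0)$ is flat. By lemma
\ref{lem:filtration}, the quotient $L(c)/L(\lambda)$ has a finite filtration by modules
$S_n$, so it has finite flat dimension. Therefore $L(\lambda)$ has finite flat
dimension, and $R(u)$ is left regular by proposition \ref{pro:criterion}.
\end{proof}

For the rest of the section, the notation of section \ref{sec:lattices} refers to $v$.

\begin{Lemma}
\label{lem:left}
The ring $R$ is left noetherian.
\end{Lemma}

\begin{proof}
For $\lambda \in \mathcal{A}_m$, let $X$ be the set where $\lambda$ equals $v_m$. If
$n \in X$ and $n \geq m$, then
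\[
  \lambda(n+3) \leq \lambda(n) + f(3) = v_m(n) + 2 = v_m(n+3),
\]
so $n + 3 \in X$. Thus $X$ is the union of a subset of $\{n < m\}$ and at most three
final segments of residue classes modulo $3$. Ascending chains of such sets stabilize,
and proposition \ref{pro:criterion} applies.
\end{proof}

\begin{Proposition}
\label{pro:left}
The left module $R/\fm$ has infinite projective dimension.
\end{Proposition}

\begin{proof}
For $n \geq 0$, set
\[
  \lambda_n = \min(v_n, v_{n+2} + 1), \qquad M_n = L(\lambda_n).
\]
Then $\lambda_n(j) = h(j-n)$, where $h(j) = \min(f(j), f(j-2) + 1)$. For $j \geq 1$ we have
\[
  f(j-2) + 1 = \lceil (2j-1)/3 \rceil \leq f(j).
\]
So $h(j) = 0$ for $j \leq 0$, and $h(j) = \lceil (2j-1)/3 \rceil$ for $j \geq 0$. It
follows that
\[
  \max\big(f(j), f(j-2)+1\big) = h(j-1) + 1
  = \begin{cases} 1 & \mbox{for } j \leq 0, \\ f(j) & \mbox{for } j \geq 1. \end{cases}
\]
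Hence $v_0 + \delta_0 = \lambda_1 + 1$ and
$\max(v_n, v_{n+2}+1) = \lambda_{n+1} + 1$. These identities give exact sequences
\begin{gather}
  0 \rightarrow M_1 \rightarrow L(v_0) \rightarrow R/\fm \rightarrow 0, \notag \\
  \label{equ:syzygy}
  0 \rightarrow M_{n+1} \rightarrow L(v_n) \oplus L(v_{n+2}) \rightarrow M_n \rightarrow 0,
\end{gather}
whose middle terms are flat. If $R/\fm$ had finite flat dimension, then $M_n$ would be
flat for large $n$. So it is enough to show that no $M_n$ is flat.

Fix $n$, and put $b = \prod_{|z| = n+1}(x - z)$ and $J = RbR$. If $w$ has level
$m \neq n+1$, then $b\,t_wV = t_wV$ by \eqref{equ:move}. So $JL(v_m)$ contains
$R\,t_wV = L(v_m)$. Therefore $R/J \otimes_R -$ sends the middle term of
\eqref{equ:syzygy} to zero, and
\[
  \Tor^R_1(R/J, M_n) \cong M_{n+1}/JM_{n+1}.
\]

On the other hand, the function
\[
  \lambda_{n+1} + \delta_{n+1} = \min(v_{n+1} + \delta_{n+1}, v_{n+3} + 1)
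\]
is admissible. The non-zero module $M_{n+1}/L(\lambda_{n+1} + \delta_{n+1})$ is spanned
over $k$ by the classes of the $t_z$ with $|z| = n+1$, and $x$ acts on the class of $t_z$
as the scalar $z$. So this module is annihilated by $b$, and hence by $J$. Thus
$M_{n+1} \neq JM_{n+1}$, and $M_n$ is not flat.
\end{proof}

\begin{Theorem}
\label{thm:main}
For each field $k_0$, the $k_0$-algebra $R$ is a left and right noetherian domain which is
right regular but not left regular. It is the union of a chain of PI subrings. The maximal
ideal $\fm$ is projective as a right module and has infinite projective dimension as a left
module.
\end{Theorem}

\begin{proof}
The ring $R$ is a subring of $D$, so lemma \ref{lem:D} shows that it is a domain and a union
of a chain of PI subrings. The remaining statements are proposition \ref{pro:right}, lemma
\ref{lem:left}, and proposition \ref{pro:left}.
\end{proof}

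\section{Homotopy categories}
\label{sec:homotopy}

\begin{Setup}
\label{set:homotopy}
For a noetherian ring $A$, let $\sK(\Proj A)$ be the homotopy category of complexes of
projective left modules. Two known results will be used.

First, $\sK(\Proj A)$ is compactly generated. Up to isomorphism, its compact objects are the
complexes $P^* = \Hom_{A^{\op}}(P,A)$, where $P$ is a bounded above cochain complex of finitely
generated projective right modules with bounded cohomology. This is due to J\o rgensen
\cite[thms.\ 2.4 and 3.2]{Jorgensen} when flat modules have finite projective dimension, and to
Neeman \cite[sec.\ 7]{Neeman} in general.

Secondly, $A$ is left regular if and only if each acyclic complex of injective left modules is
contractible \cite{II}; see also the introduction of \cite{CET}.
\end{Setup}

\begin{Theorem}
\label{thm:homotopy}
Over the ring $R$ of theorem \ref{thm:main}, the following hold.
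\begin{enumerate}
\item Each acyclic complex of projective left modules is contractible, but some acyclic complex
of injective left modules is not.
\item Each acyclic complex of injective right modules is contractible, but some acyclic complex
of projective right modules is not.
\end{enumerate}
\end{Theorem}

\begin{proof}
The statements about injective modules follow from theorem \ref{thm:main} and the second result
in setup \ref{set:homotopy}. There is a parallel criterion for projective modules in \cite{II},
but the first result gives a quick argument.

As $R$ is right regular, each complex $P$ in setup \ref{set:homotopy} is homotopy equivalent to a
bounded complex of finitely generated projective modules, and so is $P^*$. An acyclic object of
$\sK(\Proj R)$ therefore receives only zero morphisms from compact objects, and hence it is zero.

Suppose that each acyclic object of $\sK(\Proj R^{\op})$ were zero. Then this category would be
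equivalent to the derived category $\sD(R^{\op})$, and its compact objects would be the perfect
complexes. Let $P$ be a resolution of the left module $R/\fm$ by finitely generated projective
modules. The compact object $P^*$ would be homotopy equivalent to a bounded complex of finitely
generated projective modules, and so would $P^{**} \cong P$. This contradicts proposition
\ref{pro:left}.
\end{proof}

\section{The polynomial identity case}
\label{sec:PI}

\begin{Setup}
\label{set:PI}
In this section, $A$ is a left and right noetherian ring which satisfies a polynomial identity.
\end{Setup}

We use Posner's theorem in the form of \cite[thm.\ 13.6.5]{MR}: If the non-zero central elements
of a prime PI ring are inverted, then the result is a simple artinian ring.

\begin{Theorem}
\label{thm:PI}
The ring $A$ is left regular if and only if it is right regular.
\end{Theorem}

\begin{proof}
By symmetry, assume that $A$ is right regular, and let $M$ be a finitely generated left module.
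Call an ideal $I$ \emph{good} if there is an integer $d$ such that $\Tor_i^A(N,M) = 0$ for each
$i > d$ and each right $A/I$-module $N$. It is enough to show that the zero ideal is good, for then
$M$ has finite flat dimension.

If it is not, choose $I$ maximal among the ideals which are not good. Then $I \neq A$. If $I_1$ and
$I_2$ are good and $I_1I_2 \subseteq I$, then the filtration $0 \subseteq NI_1 \subseteq N$ shows
that $I$ is good. So $I$ must be prime. Put $S = A/I$, and let $e$ be the projective dimension of
$S$ as a right $A$-module. It is finite by assumption.

Let $P$ be a resolution of $M$ by finitely generated free modules. The complex $C = S \otimes_A P$
is exact in homological degrees above $e$. Let $H$ be the cokernel of $C_{e+1} \rightarrow C_e$.
For each right $S$-module $N$, we get
\[
  \Tor_i^A(N,M) \cong \Tor_{i-e}^S(N,H) \;\mbox{ for }\; i > e.
\]
By Posner's theorem, $H$ becomes projective when all non-zero central elements of $S$ are inverted.
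Since $H$ is finitely presented, there is a single such element $c$ for which $H[c^{-1}]$ is
projective over $S[c^{-1}]$. Hence
\begin{equation}
\label{equ:generic}
  \Tor_i^A(N[c^{-1}],M) = 0 \;\mbox{ for }\; i > e.
\end{equation}

The preimage of $cS$ in $A$ properly contains $I$, so it is good, with some bound $d \geq e$. By
passing to extensions and directed unions, we obtain $\Tor_i^A(T,M) = 0$ for $i > d$ whenever $T$ is
a right $S$-module in which each element is annihilated by a power of $c$. The kernel and the
cokernel of $N \rightarrow N[c^{-1}]$ are such modules. Together with \eqref{equ:generic}, this gives
$\Tor_i^A(N,M) = 0$ for each $i > d$ and each right $S$-module $N$. So $I$ is good, a contradiction.
\end{proof}

\end{document}
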